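\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\def\complex{\mathbb{C}}
\def\BB{\mathcal{B}}
\def\LL{\mathcal{L}}
\def\MM{\mathcal{M}}
\def\NN{\mathcal{N}}
\def\QQ{\mathcal{Q}}
\def\XX{\mathcal{X}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Analyticity of the SRB measure with an $L^p$ density]{Analyticity of the SRB measure for deformations of unimodal maps with an $L^p$ invariant density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_t$ be a real analytic family of topologically conjugate $S$-unimodal maps with all periodic orbits repelling. We prove that if $f_0$ has an invariant density in $L^p$ for some $p>1$, then $f_t$ has an absolutely continuous invariant probability measure $\mu_t$ for small $t$, and
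$$t\mapsto\int\psi\,d\mu_t$$
is real analytic whenever $\psi$ is. The integrability assumption is optimal: in any Banach function space containing all $L^p$ with $p>1$, even continuity can fail.
\end{abstract}
\maketitle

\section{Introduction and statement of the theorems}

The linear response problem asks how regularly the SRB measure $\mu_t$ of a dynamical system $f_t$ depends on the parameter $t$. For uniformly hyperbolic systems it was answered by Katok, Knieper, Pollicott, and Weiss \cite{KKPW} and by Ruelle \cite{Ru1}. For smooth unimodal maps, differentiability can fail in families which cross topological classes \cite{BBS}, so one considers families which stay in one class. Ruelle \cite{Ru2} obtained linear response for analytic families of this kind with a nonrecurrent critical point. Baladi and Smania \cite{BS1} proved that $\mu_t$ is weakly real analytic for holomorphic families of quadratic-like Collet--Eckmann maps whose periodic orbits are repelling for all small complex $t$. They left open the case of real analytic families of quadratic-like maps. In \cite{BS2} they obtained differentiability for smooth families under topological slow recurrence, which is stronger than the Collet--Eckmann condition, and they asked whether a summability condition would suffice. To our knowledge, all previous positive results for smooth unimodal maps need exponential growth of the derivative along the critical orbit. Here we prove analyticity with no assumption on this growth and with no quadratic-like extension. We also show that our one quantitative assumption cannot be weakened.

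We now give precise statements. Let $I=[-1,1]$. We call a real analytic map $f:I\to I$ \emph{$S$-unimodal} if $f(\pm1)=-1$, its only critical point is $0$, $f''(0)<0$, and its Schwarzian derivative is nonpositive. A family $f_t$ is \emph{real analytic} if $f_t(x)$ is real analytic in $(t,x)$ near $\{0\}\times I$. An \emph{invariant density} is the density of an absolutely continuous invariant probability measure. An $S$-unimodal map has at most one such measure, and this measure is ergodic with positive Lyapunov exponent \cite{BL,Ke}.

\begin{theorem}\label{main}
Let $t\mapsto f_t$ be a real analytic family of $S$-unimodal maps, all topologically conjugate to $f_0$. Assume that the periodic orbits of $f_0$ in $I$ are repelling, and that $f_0$ has an invariant density in $L^p$ for some $p>1$. Then there is $\epsilon>0$ such that $f_t$ has an invariant density $\rho_t$ for $|t|<\epsilon$ and, for every real analytic $\psi:I\to\complex$, the function
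$$t\mapsto\int\psi\rho_t\,dx$$
is real analytic on $(-\epsilon,\epsilon)$.
\end{theorem}

By \cite{BRSS}, the density exists and lies in $L^p$ for all $p<2$ as soon as $|(f_0^n)'(f_0(0))|\to\infty$, at any rate. Theorem~\ref{main} therefore covers all Collet--Eckmann maps and all summable maps, for instance the Fibonacci map \cite{LM}. It contains the theorem of \cite{BS1}, settles the case left open there, and answers the question of \cite{BS2} for analytic families.

One would like to assume only that the densities exist. This is not enough, even if all the hypotheses of \cite{BS1} other than the Collet--Eckmann condition are kept.

\begin{theorem}\label{sharp}
Let $\XX$ be a Banach space with continuous inclusions $L^p(I)\subset\XX\subset L^1(I)$ for all $p>1$, such as $L^1$ or $L(\log L)^k$. There is a holomorphic family $f_t$ of hybrid equivalent quadratic-like maps in a neighbourhood of $I$, with all periodic orbits repelling, such that $f_t$ is $S$-unimodal with an invariant density $\rho_t\in\XX$ for every small real $t$, but $t\mapsto\int\psi\rho_t\,dx$ is discontinuous at $0$ for some polynomial $\psi$.
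\end{theorem}

As in \cite{BS1}, we complexify the parameter by a holomorphic motion, but we use inducing instead of zeta functions. Inducing was applied to linear response for intermittent maps in \cite{BSa,Ko}. Our construction relies on Lyubich's decay of geometry \cite{Ly1,Sh}. It borrows the binding periods of \cite{BC} and the idea of backward contraction from \cite{BRSS,RS}. The main difficulty comes from almost restrictive intervals, which the $L^p$ assumption does not exclude. They can prevent the transfer operator of the induced map from converging absolutely for nonreal $t$, and we resum their contributions using conservation of mass. Theorem~\ref{sharp} is in the spirit of the examples of Hofbauer and Keller \cite{HK} and of Bruin \cite{Br}, who showed that having an invariant density is not a topological invariant.

We do not treat finitely smooth families, degenerate critical points, or multimodal maps.

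\section{Proof of Theorem~\ref{main}}\label{proo}

Write $f=f_0$, $\mu=\rho_0\,dx$ and $B(r)=(-r,r)$. The letters $C$ and $c$ denote positive constants, and $\asymp$ means equality up to such constants. With $\kappa=1-1/p$, H\"older's inequality gives
\begin{equation}\label{kappa}
\mu(E)\le C|E|^\kappa\quad\text{for all Borel sets }E.
\end{equation}
For real $t$, let $h_t$ be the conjugacy, so that $h_t\circ f=f_t\circ h_t$. The following is proved in Appendix~\ref{motionapp}.

\begin{proposition}\label{motion}
The maps $h_t|f(I)$ extend to a holomorphic motion $h_t$ of $\complex$ over a complex disc centred at $0$.
\end{proposition}

We next define the objects used for inducing. All intervals lie in $f(I)$. For an interval $P$ and $n\ge0$, put
$$\Delta(P,n)=\sum_{0\le i<n}\Bigl(\frac{|f^i(P)|}{\dist(f^i(P),0)}\Bigr)^{3/4}.$$
Since $|f''/f'|\le C/|x|$, the distortion of $f^j$ on $f^i(P)$ is at most $e^{C\Delta(P,n)}$ when $i+j\le n$.

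\begin{definition}
A \emph{trap with bound $b$} consists of an integer $\ell\ge1$ and intervals $0\in Z\subset T\subset\hat T$ such that, with $G=f^\ell$ and $\delta=|Z|/|T|$:
\begin{itemize}
\item We have $\delta\le1-1/b$, $|G'|\le b$ on $\hat T$, and $\Delta(f(T),\ell-1)\le b$. The intervals $f^i(T)$, $0<i<\ell$, are disjoint.
\item Up to a countable set, $T\setminus Z$ is a disjoint union of intervals $P$, at most two for each $j\ge1$, such that $G^j:P\to T$ is a diffeomorphism, $G^i(P)\subset\hat T$ for $i\le j$, $|P|\le b2^{-j/2}|T|$, and $\Delta(P,j\ell)\le b$. We call the resulting map $T\setminus Z\to T$ a \emph{return}.
\item Each inverse branch $g$ of $j$ successive returns satisfies $|g'|\le b(1-1/b)^j$ and $|g''/g'|\le b/|T|$.
\end{itemize}
\end{definition}

\begin{definition}
A \emph{step} from an interval $A$ has a target $A'$, a weight $w$, a duration $m$, and an integer bound $b\ge1$. There are two kinds.
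\begin{itemize}
\item An \emph{ordinary step} applies $f^n$ to an interval $P\subset A$, where $n\ge0$ and $\Delta(P,n)\le b$. Here $A'=f^n(P)$, $w=|P|/|A|$, and $m=n$.
\item A \emph{trap step} starts from the interval $A=T$ of a trap with bound $b$, and applies returns to each point until it lies in $Z$. Here $A'=Z$, $w=1$, and $m=\ell/\delta$.
\end{itemize}
Let $0\in W\Subset U$ be open intervals. A \emph{scheme} is a tree whose vertices are labelled by intervals, with root $W$, and whose edges are steps, with finitely many different bounds. The steps from a vertex $A$ which is not a leaf are either one trap step, or ordinary steps with disjoint domains. In the second case the domains cover $A$, except for a countable set and for points which never enter $W$. A step ending at a leaf is called \emph{terminal}. It must be ordinary, with $n\ge1$ and target $W$, and $f^n$ must map some interval between $P$ and $A$ diffeomorphically onto $U$.
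\end{definition}

Let $\omega$ range over the nonempty finite paths from the root. We write $w_\omega$ for the product of the weights along $\omega$, and $m_\omega$ for the duration of its last step. For a function $\Xi$ of the bound, $\Xi_\omega$ is the product of the $\Xi(b)$ along $\omega$. The next proposition is proved in Appendix~\ref{schemeapp}.

\begin{proposition}\label{scheme}
For every nondecreasing function $\Xi\ge1$ there is $b_*$ such that, for every $r>0$, there are a scheme and $\sigma\in(0,1)$ with
\begin{equation}\label{sum}
\sum_\omega\Xi_\omega\,w_\omega^{1-\sigma}<\infty.
\end{equation}
Its traps have bound $b_*$ and satisfy $\hat T\subset B(r)$. They form a finite or infinite sequence, along which $|T|$ decays at least geometrically and $\max_{i\le\ell}|f^i(\hat T)|\to0$.
\end{proposition}

\subsection*{Transfer operators of steps}
For $A=[x,y]$ put $|A|_t=h_t(y)-h_t(x)$. The map $h_t$ is $(1+O(|t|))$-quasiconformal. So, given $\eta\in(0,1/4)$, for small complex $t$ and all intervals $P\subset A$ we have
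\begin{equation}\label{qs}
C^{-1}\Bigl(\frac{|P|}{|A|}\Bigr)^{1+\eta}\le\Bigl|\frac{|P|_t}{|A|_t}\Bigr|\le C\Bigl(\frac{|P|}{|A|}\Bigr)^{1-\eta},
\end{equation}
with $C$ absolute. Since $h_t(0)=0$ and $f_t'(z)/z$ does not vanish near $I$, it follows that for $x$ and $y$ of the same sign
\begin{equation}\label{holder}
\Bigl|\log\frac{f_t'(h_t(x))}{f_t'(h_t(y))}\Bigr|\le C\Bigl(\frac{|x-y|}{\min(|x|,|y|)}\Bigr)^{3/4}.
\end{equation}
Let $\BB(A)$ be the space of $\frac12$-H\"older functions on $A$, normed after rescaling $A$ to unit length. By \eqref{qs}, the dyadic Riemann sums for the Young integral
$$\langle\varphi\rangle_{A,t}=\frac1{|A|_t}\int_A\varphi\,dh_t$$
converge geometrically. Hence this mean is a functional on $\BB(A)$ which is holomorphic in $t$ and bounded uniformly in $A$.

For real $t$ we identify $\varphi\in\BB(A)$ with the measure $\varphi\circ h_t^{-1}\,dx/|A|_t$ on $h_t(A)$. A step is transported by $h_t$ to a map $x\mapsto f_t^{n(x)}(x)$, defined on part of $h_t(A)$. Let $\LL_t\varphi$ be the push-forward of $\varphi$ by this map, viewed as a function on $A'$. Let $\MM_t\varphi$ be the integral of $\sum_{i<n(x)}\psi(f_t^i(x))$ against $\varphi$ over the domain of the step.

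\begin{lemma}\label{oper}
There is a nondecreasing function $K\ge1$ with the following property. Given $\eta$ and $b$, there is a disc centred at $0$ to which the operator $\LL_t:\BB(A)\to\BB(A')$ of every step with bound $b$ extends holomorphically, with
$$\|\LL_t\|\le K(b)w^{1-\eta},\qquad K(b)^{-1}w\le\LL_01\le K(b)w.$$
The functionals $\MM_t$ extend holomorphically to a neighbourhood, depending on $\psi$, of the real diameter of this disc, and $\|\MM_t\|\le C_\psi K(b)w^{1-\eta}m^{1+\eta}$ there.

In a trap step, the mean number of returns is at least $1/(K(b)\delta)$. The proportion of $T$ which makes at most $j$ returns is at most $K(b)(j+1)\delta$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $b$. For an ordinary step, let $g:A'\to P$ be the inverse of $f^n$. Then
$$\LL_t\varphi=\frac{|P|_t}{|A|_t}\,J_t\cdot\varphi\circ g,\qquad J_t=\pm\frac{|A'|_t}{|P|_t}\,\frac1{(f_t^n)'\circ h_t\circ g}.$$
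We have $\langle J_t\rangle_{A',t}=1$ for real $t$, hence for complex $t$. Fix $y\in A'$. By \eqref{holder}, $J_t/J_t(y)$ is a bounded holomorphic function of $t$ with values in $\BB(A')$. Its mean is at least $c$ at $t=0$, so it has modulus at least $c/2$ for small $t$. Thus $J_t$ is bounded in $\BB(A')$, and \eqref{qs} bounds $\LL_t$. The functions $\psi\circ h_t\circ f^i$, $i<n$, are bounded in $\BB(P)$ when $t$ is close enough to the real axis. Hence $\|\MM_t\|\le C_\psi Cw^{1-\eta}n$.

For a trap step, let $\QQ_t$ be the sum of the operators of the ordinary steps $G^j:P\to T$, and let $\delta_t=|Z|_t/|T|_t$. We reinject the mass which falls in $Z$ by setting
$$\widetilde\QQ_t\varphi=\QQ_t\varphi+\delta_t\langle\varphi\rangle_{Z,t}\cdot1.$$
This is a bounded holomorphic family of operators on $\BB(T)$. It preserves $\langle\cdot\rangle_{T,t}$ for real $t$, hence for complex $t$.

Consider the cone of positive functions whose logarithm has H\"older constant at most $H$. For large $H$, the last property of a trap shows that a fixed power of $\widetilde\QQ_0$ maps it into the cone with constant $H/2$. By Birkhoff's contraction theorem, $\widetilde\QQ_0$ has a spectral gap and a fixed function $v_0\asymp1$, with constants depending only on $b$. Cauchy's inequality gives $\|\widetilde\QQ_t-\widetilde\QQ_0\|\le C|t|$. So for small $t$, uniformly over traps, $\widetilde\QQ_t$ has a fixed function $v_t$ of mean one which is close to $v_0$, and $1-\widetilde\QQ_t$ has a bounded inverse on functions of mean zero. Both are holomorphic in $t$, and $|\langle v_t\rangle_{Z,t}|\ge c$.

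Given $\varphi\in\BB(T)$, define
$$\Phi^0=(1-\widetilde\QQ_t)^{-1}\bigl(\varphi-\langle\varphi\rangle_{T,t}\bigr),\qquad
\Phi=\Phi^0+\frac{\delta_t^{-1}\langle\varphi\rangle_{T,t}-\langle\Phi^0\rangle_{Z,t}}{\langle v_t\rangle_{Z,t}}\,v_t.$$
Then $\delta_t\langle\Phi\rangle_{Z,t}=\langle\varphi\rangle_{T,t}$, and therefore
$$(1-\QQ_t)\Phi=\varphi,\qquad\|\delta_t\Phi\|\le C\|\varphi\|.$$
For real $t$ the series $\sum_j\QQ_t^j1$ is bounded, because $v_t>0$ and $(1-\QQ_t)v_t$ is a positive constant. Hence $\Phi=\sum_j\QQ_t^j\varphi$. It follows that $\LL_t\varphi=\delta_t\Phi|_Z$, and that $\MM_t\varphi$ is the sum over the intervals $P$ of their functionals applied to $\Phi$. These formulas give the holomorphic extensions. They also give the bounds, since $|\delta_t|\ge c\delta^{1+\eta}$. Finally, for $t=0$ and $\varphi=1$ we have $\Phi\asymp1/\delta$ and $\QQ_0^j1\le C$, which proves the remaining claims.
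\end{proof}

\subsection*{The induced map}
Put $\xi=\kappa^2/8$, and fix $q\ge2$ with $q'=q/(q-1)<1+\xi$. Apply Proposition~\ref{scheme} with $\Xi=K^{2q}$. Choose $r$ so small that $(1+\log b_*)\mu(B(r))<\chi/2$, where $\chi>0$ is the Lyapunov exponent of $\mu$.

The points which follow a path $\omega$ have measure at most $K_\omega w_\omega|W|$. By \eqref{sum}, almost every $x\in W$ reaches a leaf, say after $R(x)$ iterates of $f$. Each branch of $F=f^R$ maps onto $W$, and extends to a diffeomorphism from a subinterval of $W$ onto $U$. By the Koebe principle, the iterates of $F$ expand exponentially with bounded distortion. So the transfer operator of $F$ has a spectral gap on $\BB(W)$, with an ergodic invariant density $\varphi_0\asymp1$.

\begin{lemma}\label{moment}
With $u_\omega=w_\omega/K_\omega$, we have $\sum_\omega u_\omega m_\omega^{1+\xi}<\infty$.
\end{lemma}

\begin{proof}
We first show that $R$ is integrable. The function $\log|F'(x)|$ is the sum, over the steps followed by $x$, of $\log(|(f^n)'|\,|A|/|A'|)$. An ordinary step contributes at most $\log(C/w)$. A trap step with $j$ iterates of $G$ contributes at most $j\log b_*+\log(1/\delta)$. This is at most $j(1+\log b_*)$, up to an error $\log(1/\delta)$ on the set where $j<\log(1/\delta)$. By Lemma~\ref{oper}, this error has bounded mean on $T$. So \eqref{sum} provides $H\in L^1(W)$ with
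$$\log|F'(x)|\le H(x)+(1+\log b_*)\,\#\{i<R(x):f^i(x)\in B(r)\}.$$
Sum this along the $F$-orbit of a $\mu$-typical point of $W$. By the choice of $r$, the Birkhoff averages of $R$ stay bounded. Hence $R\in L^1$, and by uniqueness
\begin{equation}\label{tower}
\mu=c\sum_{i\ge0}f^i_*\bigl(\varphi_01_{\{R>i\}}\,dx\bigr).
\end{equation}

Fix a large exponent $e$, and let $Y_N$ be the set of $y\in I$ with $|(f^j)'(y)|\le N^e$ for all $j\le N$. Outside an exponentially small set, $y$ enters $W$ before time $N/2$. The first entry map has bounded distortion and derivative at least $c$. After $j=O(\log N)$ further iterates of $F$ the derivative exceeds $N^e$. By Markov's inequality, these iterates take time at most $N/2$, except on a set of measure $Cj^2/N$. So \eqref{kappa} gives
\begin{equation}\label{YN}
\mu(Y_N)\le C_eN^{-\kappa/2}.
\end{equation}

Consider the paths ending with an ordinary step $(P,n)$ with $2N\le n<4N$, where $N\ge2$. By \eqref{sum}, those with $u_\omega<N^{-2/\sigma}$ satisfy $\sum u_\omega\le CN^{-2}$. For $i<n$, each of the others contributes to \eqref{tower} a mass at least $cu_\omega$ on $f^i(P)$. Then \eqref{kappa} gives $|f^i(P)|\ge cN^{-2/(\sigma\kappa)}$. By bounded distortion, $f^i(P)\subset Y_N$ for $i<N$, if $e$ is large. Hence $N\sum u_\omega\le CN^{-\kappa/2}$. Summing over dyadic $N$ settles the ordinary steps.

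Now fix a trap, and sum over the paths ending with its step. By \eqref{tower} and Lemma~\ref{oper}, $\sum u_\omega m_\omega\le C\ell\mu(T)$. If $\mu(T)\ge\ell^{-2}$, the disjoint intervals $f^i(T)$, $0<i\le\ell/2$, have $\mu$-measure at least $\mu(T)$ and lie in $Y_{\lfloor\ell/2\rfloor}$, as above. So in all cases $\ell\mu(T)\le C\ell^{-\kappa/2}$. Also $\ell\mu(T)\le C\ell|T|^\kappa$. Using the first bound when $\ell\ge|T|^{-\kappa/2}$ and the second otherwise, we get
$$\sum u_\omega m_\omega\le C|T|^{2\xi}.$$

Since $\sum|T|^\xi<\infty$, it remains to prove that $\ell/\delta\le C/|T|$ for all but finitely many traps. We may assume that $T\subset W$ and that $|f^i(\hat T)|<\dist(W,\partial U)$ for $i\le\ell$. Let $y\in T$, and write $R(y)=j\ell+i$ with $0<i\le\ell$. An interval around $G^j(y)$ which does not contain $0$ is mapped by $f^i$ onto $U$, and $G^j(y)$ is mapped into $W$. If $G^j(y)$ were in $\hat T$, one side of this interval would lie in $\hat T$, which is impossible. Hence $R(y)$ exceeds $\ell$ times one plus the number of returns of $y$. By Lemma~\ref{oper}, $R\ge c\ell/\delta$ on half of $T$. Markov's inequality gives $|T|\le C\delta/\ell$.
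\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Choose $\eta$ with $q\eta\le\sigma$ and $(1+\eta)q'\le1+\xi$. Let $\LL_{\omega,t}$ be the product of the operators along $\omega$. By \eqref{sum}, the sum of the $\LL_{\omega,t}$ over the paths ending at a leaf is a holomorphic family of operators on $\BB(W)$. At $t=0$ it is the transfer operator of $F$. So for small $t$ it has an eigenfunction $\varphi_t$ which is close to $\varphi_0$ and holomorphic in $t$.

Let $t$ be real. The points which never enter $h_t(W)$ form a null set by Ma\~n\'e's theorem. The mass which follows paths of length $j$ tends to $0$ with $j$, by \eqref{sum}. Hence our operator is the transfer operator of $F_t=h_t\circ F\circ h_t^{-1}$, and it preserves integrals. So $\varphi_t$, normalised to have mean one, is a positive $F_t$-invariant density. Spreading it as in \eqref{tower} gives an absolutely continuous $f_t$-invariant measure. The integral of $\psi$ against this measure is
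$$\Lambda_t(\psi)=\sum_\omega\MM_{\omega,t}\,\LL_{\omega^-,t}\,\varphi_t,$$
where $\MM_{\omega,t}$ is the functional of the last step of $\omega$, and $\omega^-$ is $\omega$ without this step. By Lemma~\ref{oper} and H\"older's inequality, the series is dominated by
$$C_\psi\sum_\omega K_\omega w_\omega^{1-\eta}m_\omega^{1+\eta}\le C_\psi\Bigl(\sum_\omega K_\omega^{2q}w_\omega^{1-\sigma}\Bigr)^{1/q}\Bigl(\sum_\omega u_\omega m_\omega^{1+\xi}\Bigr)^{1/q'}<\infty.$$
This holds in a complex neighbourhood of an interval $(-\epsilon,\epsilon)$, with $\epsilon$ independent of $\psi$. So the measure is finite and $\Lambda_t(\psi)$ is real analytic on $(-\epsilon,\epsilon)$. Since $\Lambda_t(1)\ge1$ for real $t$, the same is true of $\int\psi\rho_t\,dx=\Lambda_t(\psi)/\Lambda_t(1)$.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}

The polynomial $x^2-2$ has the cycles $O_1=\{-1\}$ and $O_2=\{(-1\pm\sqrt5)/2\}$. Choose even real polynomials $q_1$, $q_2$ which vanish at $0$, at $2$, and on $O_1\cup O_2$, with $q_i'(x)=2x$ on $O_i$ and $q_i'=0$ on the other cycle. For small complex $t$, the maps
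$$x\mapsto x^2+a+(t^2+t)q_1(x)+(t^2-t)q_2(x)$$
form a proper quadratic-like family in $a$, with winding number one. By \cite{DH} (see also \cite[\S4]{Ly2}), for each $\theta\in[-2,1/4]$ exactly one parameter $a_\theta(t)$ gives a map hybrid equivalent to $x^2+\theta$. This parameter is continuous in $(t,\theta)$, holomorphic in $t$, and real for real $t$. Let $f_{t,\theta}$ be this map, rescaled linearly so that $f_{t,\theta}(\pm1)=-1$. It is $S$-unimodal for small real $t$.

We still write $O_i$ for the continued cycles, and $\chi_i(t)$ for their Lyapunov exponents. For $\theta=-2$ we have $a_\theta\equiv-2$ and $\chi_{1,2}(t)=\log2+\log(1\pm t+t^2)$. So there are $\tau>0$ and an interval $\Theta=(-2,\theta_*)$ such that, for $\theta\in\Theta$, both $\chi_i$ are strictly convex on $[-\tau,\tau]$ and $\chi_1'>0>\chi_2'$.

The map $x^2-2$ has an orbit homoclinic to $O_1$ and an orbit heteroclinic from $O_1$ to $O_2$, both avoiding $0$. It also has a backward orbit of $0$ converging to $O_2$. We may assume that these three \emph{connecting orbits} persist on $[-\tau,\tau]\times\Theta$. Call $\theta\in\Theta$ \emph{admissible} if the critical orbit lands on $O_1$. Such parameters accumulate at $-2$. For them $f_{t,\theta}$ has an invariant density $\rho_{t,\theta}\in L^{3/2}\subset\XX$.

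\begin{lemma}\label{bump}
Let $\theta$ be admissible, $|t_*|<\tau$, and $\eta>0$. There are admissible $\theta'$, arbitrarily close to $\theta$, with the following properties. We have $\|\rho_{t,\theta'}-\rho_{t,\theta}\|_\XX<\eta$ for all $t\in[-\tau,\tau]$ with $|t-t_*|\ge\eta$. The density $\rho_{t_*,\theta'}$ gives mass at least $1-\eta$ to the $\eta$-neighbourhood of $O_1\cup O_2$.
\end{lemma}

\begin{proof}
Choose $\lambda\in(0,1)$ so that $\chi=\lambda\chi_1+(1-\lambda)\chi_2$ has its minimum at $t_*$. Choose $\zeta>0$ with $\chi(t)\ge\chi(t_*)+2\zeta$ for $|t-t_*|\ge\eta$. Combinatorial choices are made at $t=0$ and carried to other $t$ by the conjugacies. All estimates are uniform in $t\in[-\tau,\tau]$.

Fix a small interval $\hat U\ni0$, far from the postcritical orbit and from the nonzero points of the connecting orbits. Fix a much smaller symmetric interval $U$ whose endpoints follow the critical orbit, then the homoclinic orbit, and land on $O_1$. They never return to $\hat U$. We continue them for $\theta'$ near $\theta$.

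\emph{Choice of $\theta'$.} Take $j_1,j_2\to\infty$, with $j_2$ even and $j_1/(j_1+j_2)\to\lambda$. Pull $\hat U$ back along the connecting orbits, spending $j_2$ iterates near $O_2$ and then $j_1$ iterates near $O_1$. This gives an interval which tends to $O_1$, on a side determined by the parity of $j_1$. The relation expressing that the critical orbit lands on $O_1$ is analytic in $\theta'$ and does not hold identically. So, for a suitable parity, there are parameter intervals tending to $\theta$ on which the critical orbit follows this itinerary, and its first return $f^\ell(0)$ sweeps $U$. Here $\ell=j_1+j_2+O(1)$.

Let $G=f^\ell:Z\to U$ be the central branch of the first return map to $U$. Orient the line so that $Z=(-z,z)$, $U=(-u,u)$ and $G(\pm z)=u$. By the Koebe principle,
$$G''\asymp1/s\ \text{ on }Z,\qquad s=e^{-\ell\chi(t)+o(\ell)},\qquad|Z|\le C\sqrt s.$$
Put $N=\lfloor e^{\ell(\chi(t_*)+\zeta)}\rfloor$. Move the parameter so that $G(0)$ goes from $u$ towards $0$, and let $\theta'$ be the first value at which $G^i(0)\in\overline Z$ for all $i\le N$. Then the points $x_i=G^i(0)$ satisfy
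$$0=x_0<x_1<\dots<x_N=z,\qquad x_{N+1}=u,$$
so $\theta'$ is admissible.

\emph{The cascade.} Let $\nu(x)\le N$ be the number of iterates of $G$ which $x\in Z$ needs to leave $Z$. As $G$ has no fixed point, $x_1\ge cs$. We have $\nu=N$ on $(-x_1,x_1)$. For $|x|\ge Cs$ we have $G(x)\ge2|x|$, and so $\nu(x)\le C\ell$. Thus
\begin{equation}\label{nu}
cNs\le\int_Z\nu\,dx\le C(Ns+\ell\sqrt s).
\end{equation}
Let $g=\min_{[0,z]}(G(x)-x)$. Crossing $[0,z]$ takes at least $c\sqrt{s/g}$ iterates, so $g\ge cs/N^2$. By convexity, for $i\ge1$, $x\in(x_i,x_{i+1})$, and $j\le\nu(x)$,
$$(G^j)'(x)\ge\frac{x_{i+j}-x_{i+j-1}}{x_i-x_{i-1}}\ge\frac g2.$$
Hence $|(G^j)'(x)|\ge e^{-C\ell}|x|$ for almost all $x\in Z$ and all $j\le\nu(x)$. For Borel sets $E$ this gives
\begin{equation}\label{casc}
|\{x\in Z:\nu(x)\ge j,\ G^j(x)\in E\}|\le e^{C\ell}|E|^{1/2}.
\end{equation}
Let $E_i$ be the set of $x\in U$ with first return time greater than $i$ and with $f^i(x)\in E$. Hyperbolicity outside $U$ is uniform in $\theta'$, so $|E_i|\le C\min(e^{-ci},2^i|E|^{1/2})$. Therefore
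\begin{equation}\label{Ei}
\sum_i|E_i|^{1/2}\le C|E|^{c}.
\end{equation}

\emph{The densities.} Let $F$ be the first return map on $U\setminus Z$. On $Z$, let $F$ be $G^\nu$ followed by the first return map. The orbit of $\partial U$ never returns to $\hat U$, and that of $\partial Z$ does so only at time $\ell$. So every noncentral return domain has a neighbourhood in $U\setminus Z$ which maps diffeomorphically onto $\hat U$. Each branch of $G^\nu$ maps onto $(z,u)$. Hence all branches of $F$ are onto $U$ and extend onto $\hat U$. The invariant density $\varphi$ of $F$ is then uniformly Lipschitz, and $\varphi\asymp1$.

Spread $\varphi$ as in \eqref{tower}. This gives an invariant measure $\mu'+\mu''$, where $\mu'$ comes from $U\setminus Z$ and $\mu''$ from $Z$. By \eqref{casc} and \eqref{Ei}, $\mu'(E)\le C|E|^c$ and $\mu''(E)\le e^{C\ell}|E|^c$. So for some $p_0>1$ their densities have $L^{p_0}$ norms at most $C$ and $e^{C\ell}$, respectively.

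As $\ell\to\infty$, the branches of $F$ of bounded return time converge to those of the first return map of $f_{t,\theta}$, and the first return times have uniform exponential tails. Any limit of $\varphi$ is thus the invariant density of the latter return map. So $\mu'$ converges in $L^1$ to a positive multiple of $\rho_{t,\theta}$, uniformly in $t$ by compactness.

The mass of $\mu''$ is $\ell\int_Z\nu\varphi\,dx$ plus the contribution of the last return. By \eqref{casc}, this contribution is at most $C\sum_i\min(|Z|,e^{C\ell-ci})\le C\ell\sqrt s$.

If $|t-t_*|\ge\eta$, then $Ns\le e^{-\zeta\ell/2}$, so $\mu''$ has exponentially small mass by \eqref{nu}. Interpolate between $L^1$ and $L^{p_0}$. For $p>1$ close enough to $1$, we get that $\mu''\to0$ and that $\mu'$ converges in $L^p$. Hence $\rho_{t,\theta'}\to\rho_{t,\theta}$ in $\XX$, uniformly in these $t$.

If $t=t_*$, then $Ns\to\infty$. So all but a vanishing proportion of the mass is shared equally among the intervals $f^i(Z)$, $i<\ell$. All but boundedly many of them are $\eta$-close to $O_1\cup O_2$.
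\end{proof}

To prove Theorem~\ref{sharp}, put $t_n=2^{-n}\tau$ and $\eta_n=t_n/4$ for $n\ge1$. The intervals $(t_n-\eta_n,t_n+\eta_n)$ are disjoint. Starting from an admissible $\theta_0$, obtain $\theta_n$ from $\theta_{n-1}$ by Lemma~\ref{bump} with $t_*=t_n$ and $\eta=\eta_n$, in such a way that $\theta_n\to\theta\in\Theta$. Let $f_t=f_{t,\theta}$. For each $t\in[-\tau,\tau]$ the sequence $\rho_{t,\theta_n}$ is Cauchy in $\XX$, and its limit $\rho_t$ is an invariant density of $f_t$.

In particular $x^2+\theta$ has no nonrepelling real cycle. A real quadratic polynomial with $\theta\in[-2,1/4]$ has no other nonrepelling cycles. By hybrid equivalence, all cycles of $f_t$ are repelling for small complex $t$.

Finally, let $\psi\ge0$ be a polynomial whose zero set is $O_1\cup O_2$ for $f_0$. Since $\|\rho_{t_n}-\rho_{t_n,\theta_n}\|_{L^1}\to0$, we have $\int\psi\rho_{t_n}\,dx\to0$, whereas $\int\psi\rho_0\,dx>0$.\qed

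\appendix
\section{Expansion and distortion}\label{geom}

We use the following standard facts \cite{MS}: the Koebe principle; Ma\~n\'e's theorem, by which $f$ expands uniformly along orbit segments avoiding a given neighbourhood of $0$; and the fact that pull-backs of short intervals are uniformly short. Since $f$ has an invariant density, it is at most finitely renormalisable. So no short interval around $0$ is mapped into itself by an iterate.

An open interval $J\ni0$ is \emph{nice} if $f(\partial J)$ is one point whose orbit avoids $J$. We use a nest of nice intervals $I_n$ shrinking to $0$.

Suppose first that $0$ is recurrent. We take the principal nest of the last renormalisation, in which $I_n$ is the component containing $0$ of the domain of the first return map to $I_{n-1}$. Call $n$ \emph{special} if the first return of $0$ to $I_{n-2}$ is not in $I_{n-1}$. There are infinitely many special $n$, and the decay of geometry \cite{Ly1,Sh} states that $|I_n|/|I_{n-1}|\to0$ along them. List the special pairs $I_n\subset I_{n-1}$ as $W_k\subset U_k$, and let $G_k=f^{\ell_k}:W_k\to U_k$ be the first return. Then $G_k(0)\notin U_{k+1}$. For each large $n$ which is not special, there is $k$ with $I_{n-1}\subset W_k$ and $G_k(I_n)\subset I_{n-1}$.

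If $0$ is not recurrent, take $\overline{I_0}$ disjoint from the orbit of $f(0)$. Points which never return to $I_{n-1}$ then accumulate at $0$. We choose $\partial I_n$ among them, with $|I_n|/|I_{n-1}|\to0$. All $n$ are declared special, and there are no maps $G_k$.

In both cases the orbit of $f(\partial I_n)$ avoids $I_{n-1}$, and a pull-back of $I_{n-1}$ of positive order which contains $0$ lies in $I_n$. Suppose that $x$ and $f^m(x)$ lie in $I_{n-1}$, with no visit to $I_n$ in between. Then $f^{m-1}$ maps a neighbourhood of $f(x)$ which misses $f(\partial I_n)$ diffeomorphically onto $I_{n-1}$. As it expands the hyperbolic metric,
\begin{equation}\label{basic}
|(f^{m-1})'(f(x))|\ge c\,\frac{\dist(f^m(x),\partial I_{n-1})}{\max(|x|,|I_n|)^2}.
\end{equation}

Call a radius $r$ \emph{$M$-regular} if $M|I_n|^2/|I_{n-1}|\le r\le|I_{n-1}|/M$ for some $n$. Fix a large $M_0$, and let $r$ be $M$-regular with $M\ge M_0$. Apply \eqref{basic} to successive visits to $B(|I_{n-1}|/M_0)$. Each return starting outside $B(r)$ has derivative at least $2$. So if $|x|\le r$ and $f^m(x)$ is the next visit to $B(r)$, then
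\begin{equation}\label{reg}
|(f^{m-1})'(f(x))|\ge cM/r.
\end{equation}

\subsection*{Windows}
If $G_k(0)\in W_k$, rescale by $x=\pm s_kz$ so that $G_k''(0)=2$ in the coordinate $z$, and let $a_k=G_k(0)$ in this coordinate. By \eqref{basic}, $s_k=o(|W_k|)$. If $|a_k|\le\Lambda$, we call $\{1/\Lambda\le|z|\le\Lambda\}$ a \emph{$\Lambda$-window}. Fix $\Lambda$ and let $k\to\infty$ along such indices. Then:
\begin{itemize}
\item $G_k(z)-(z^2+a_k)\to0$ in $C^2$ on compact sets, by the Koebe principle.
\item No limit point of $a_k$ lies in $(-2,1/4)$, as $G_k$ has no invariant interval around $0$.
\item The ratio of the scales $s_k$ of successive windows tends to $0$, as $|U_{k+1}|\le C\Lambda s_k$.
\end{itemize}

\emph{For each $M$ there is $\Lambda$ such that every small radius $r$ which is not $M$-regular lies in a $\Lambda$-window.} Indeed, let $|I_{n+1}|\le r<|I_n|$. Failure of regularity at level $n+1$ gives $r>|I_n|/M$. Failure at level $n$ then gives $|I_{n-1}|<M^2|I_n|$. So $n$ is not special, and $G_k(I_n)\subset I_{n-1}$ for some $k$. This yields $s_k\ge c_Mr$ and $|a_k|s_k\le C_Mr$. Since $|a_k|\ge1/5$ for large $k$, the claim follows.

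When $k$ is large and $|a_k-1/4|<1/100$, put $Q_k=\{2/5\le z\le3/5\}$. For such $k$ the map $G_k$ has no fixed point, so $G_k(z)-z\ge c(z-z_k)^2$ on $[0,5]$ for some $z_k$. Let $S_0=[2,G_k(2)]$, and let $S_1,S_2,\dots$ be its successive preimages in $z>0$, until they cover $[3/10,2]$. They have disjoint interiors, so $G_k^j:S_j\to S_0$ has bounded distortion. Adjacent $S_j$ have comparable lengths, and $|S_j|\asymp G_k(z)-z$ on $S_j$. Integrating $|z-z_k|^{-2\sigma}$, we get for $0<\sigma\le1/4$ and any interval $A$, with lengths measured in $z$,
\begin{equation}\label{SN}
\sum_{S_j\subset A}\bigl(|S_j|/|A|\bigr)^{1-\sigma}\le C|A|^{-\sigma},\qquad\sum_j|S_j|^{3/4}\le C.
\end{equation}

\subsection*{Sums along orbits}
For an orbit $x_i=f^i(x_0)$ let $D_i=|(f^i)'(x_0)|$. If $x_i$ lies in some $Q_k$, put $\hat D_i=\max(D_i,D_{i'})$, where $x_{i'}$ is the first point of its $G_k$-orbit outside $Q_k$. Otherwise put $\hat D_i=D_i$. Let $e_i=\hat D_i/|x_i|^{1/2}$.

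Choose radii $r_j$ with $r_0=2$ and $4^6\le r_j/r_{j+1}\le4^7$, avoiding $[s_k/3,s_k]$ whenever $Q_k$ is defined. Thus no $r_j$ separates points of $Q_k\cup G_k(Q_k)$.

\begin{lemma}\label{run}
There are constants $C_j\ge1$, with $\prod_{j\le l<j'}C_l\le C(r_j/r_{j'})^{1/6}$, such that the following holds. Let $i_1<\dots<i_m$ be consecutive visits to $B(r_j)$, of which only the last may be in $B(r_{j+1})$. If the last two are not in one $Q_k$, then
$$\sum_lD_{i_l}^{3/4}\le C_jD_{i_m}^{3/4}.$$
In all cases the sum is at most $C\hat D_{i_m}^{3/4}$.
\end{lemma}

\begin{proof}
The last claim follows from the first by prolonging the orbit until it leaves $Q_k$.

Fix a large $M_1$. If $r_j$ is $M_1$-regular, \eqref{reg} shows that each return at least doubles the derivative, and $C_j=3$ works. Ma\~n\'e's theorem handles any finite set of $j$. The other $r_j$ lie in $\Lambda$-windows for a fixed $\Lambda$. Each window contains boundedly many $r_j$, and the windows are increasingly far apart. So it suffices to bound $C_j$ in a window.

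While $|z|\le\Lambda+2$, the visits follow $G_k$ and, except for the last, stay a definite distance from $0$. If $a_k$ is near $[-\Lambda,-2]$, such segments are uniformly expanded, by Ma\~n\'e's theorem for $z^2+a$ and compactness. If $a_k$ is near $[1/4,\Lambda]$, they have bounded length apart from the crossing of $Q_k$, to which \eqref{SN} applies. So the required inequality holds, with a uniform constant, for each segment.

After leaving $|z|\le\Lambda+2$, the orbit moves outwards with $|G_k'|\ge2$. Given $M$, if $k$ is large it reaches an $M$-regular radius in this way. By \eqref{reg}, the derivative is multiplied by at least $cM$ before the next segment begins. So the contributions of the segments grow geometrically.
\end{proof}

An \emph{entry interval} of a nice interval is a component of the set of points whose orbit meets it.

\begin{lemma}\label{sums}\leavevmode
\begin{enumerate}
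\item[(a)] If $x_n$ is the first visit to $B(r)$, then $\hat D_i\le C(|x_i|/r)^{1/4}D_n$ for $i<n$.
\item[(b)] If $|x_i|\ge r$ for $i<n$, then $\sum_{i<n}(D_i/|x_i|)^{3/4}\le C\bigl(r^{-1/2}\max_{i<n}e_i\bigr)^{3/4}$.
\item[(c)] An entry interval $J$ of $W_k$ with entry time $n$ has $\Delta(J,n)\le C(|W_k|/|U_k|)^{3/8}$.
\item[(d)] Let $x_0=f(0)$, and suppose that $|x_i|\ge r$ for $i\le n$. If $x_n\in Q_k$, $\hat D_n>D_n$, and $e_n>e_i$ for all $i<n$, then $D_n\ge c(r/s_k)^C/s_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $G_k$ increases $|x|$ on $Q_k$. So the proviso in Lemma~\ref{run} holds whenever the last visit is closer to $0$ than the one before.

(a) Apply Lemma~\ref{run} between the first entries, after time $i$, to the successive intervals $B(r_j)$ and finally to $B(r)$. This bounds $D_i$. If $x_i\in Q_k$, then $i'<n$, and the same argument bounds $D_{i'}$.

(b) Let $e=\max_{i<n}e_i$, and let $N_j$ be the sum of $D_i^{3/4}$ over the visits $i<n$ to $B(r_j)$. Split these visits into runs ending in $B(r_{j+1})$, and one final run. Lemma~\ref{run} gives
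$$N_j\le C_jN_{j+1}+C(er_j^{1/2})^{3/4}.$$
Since $1/6<3/8$, iterating yields $N_j\le C(er_j^{1/2})^{3/4}$. Now sum $N_j/r_{j+1}^{3/4}$ over the $r_j>r$.

(c) Let $x_0\in J$ and $V=B(|U_k|/M_0)$. The set $V\setminus W_k$ meets no $Q_{k'}$. By \eqref{basic}, $D_i\le CD_n|x_i|/|U_k|$ at the visits $i<n$ to $V$. At other times, apply (a) up to the next visit to $V$. We get
\begin{equation}\label{hidden}
e_i\le CD_n|U_k|^{-1/2}\qquad(i<n).
\end{equation}
By the Koebe principle, $|f^i(J)|\asymp|W_k|D_i/D_n$. Now apply (b) with $r=c|W_k|$.

(d) There is no $i<n$ with $x_i\in Q_{k'}$, $k'\ge k$, and $n\le i+\ell_{k'}$. For $k'=k$ this would give $e_i\ge e_n$. For $k'>k$, \eqref{hidden} would give $e_n=o(e_i)$.

Put $x_{-1}=0$. Let $j_0$ be maximal with $Q_k\subset B(r_{j_0})$. For $j\ge j_0$, let $i_j\le n$ be the last visit to $B(r_j)$. Suppose that $i_j>i_{j+1}$. Choose an $M_1$-regular $r_{j'}$ with $0\le j-j'\le C$. Apply \eqref{reg} from time $i_{j+1}$ to the next visit to $B(r_{j'})$, and then apply Lemma~\ref{run} boundedly many times to reach time $i_j$. The proviso at time $i_j$ holds by the previous paragraph. We get $D_{i_j}\ge cD_{i_{j+1}+1}/r_j$. As $|x_{i_j}|\ge r_{j+1}$, this gives $D_{i_j+1}\ge cD_{i_{j+1}+1}$. There are $O(1+\log(s_k/r))$ such $j$, so $D_{n+1}\ge c(r/s_k)^C$.
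\end{proof}

By (c) and the Koebe principle, on any bounded range of $z$ and for large $k$, the sum $\Delta(P,j\ell_k)$ is at most twice the corresponding sum over the iterates $G_k^i(P)$, $i<j$. We use this below without comment.

\section{Construction of the scheme}\label{schemeapp}

We prove Proposition~\ref{scheme}. Constants may now depend on $\Xi$. Put $\gamma=1/8$ and $\|A\|=\int_A|x|^{-1/2}dx$, and take $\sigma\le\gamma$ small. A \emph{round} from $A$ is a tree of steps of finite depth with root $A$, as in the definition of a scheme, except that its leaves need not come from terminal steps. Its \emph{cost} is
$$\sum_\omega\Xi_\omega\,w_\omega^{1-\sigma}\bigl(\|A\|/\|A_\omega\|\bigr)^\gamma,$$
summed over the paths to its nonterminal leaves $A_\omega$. Costs are submultiplicative when rounds are concatenated, and they decrease when $\sigma$ does.

We shall give each interval a round of cost at most $1/2$. The depth, the bounds of the steps, and the sum of $\Xi_\omega w_\omega^{1-\sigma}$ over terminal paths will be uniformly bounded. Concatenating these rounds from $W$ defines the scheme. As $\|A_\omega\|\le4$, the part of \eqref{sum} over paths ending with the $j$th round is $O(2^{-j})$. A path ending inside a round contributes no more than its continuations to the end of that round, because the weights at a vertex add up to one. So \eqref{sum} will follow.

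A subinterval $P\subset A$ of weight $w$ has $\|P\|\ge cw\|A\|$. So leaving it in place, with $n=0$, costs at most $Cw^{1/2}$. Call $A$ \emph{thin} if $|A|\le d:=\dist(A,0)$. Cutting dyadically around $0$ splits any interval into thin ones at bounded cost. It therefore suffices to find, for thin intervals, rounds whose cost is below a prescribed small constant. We choose large constants $\Gamma\ll L\ll M$, and then a small $d_0$.

\subsection*{Case 1: $d<d_0$ and $Ld$ is $M$-regular}
Follow the orbit of $x_0=f(0)$, and let $n$ be the first time with $e_n>\Gamma d^{-3/2}$. If the orbit enters $B(Ld)$, then $D_i\ge cM/(Ld)$ at the first entry by \eqref{reg}, so that $D_i/|x_i|^{1/2}>\Gamma d^{-3/2}$ there. If it does not, then $D_i\to\infty$. So $n$ exists, and $|x_i|\ge Ld$ for $i<n$. By Lemma~\ref{sums}(b),
$$\sum_{i<n}\bigl(d^2D_i/|x_i|\bigr)^{3/4}\le C(\Gamma/\sqrt L)^{3/4},$$
which is small. By induction on the iterates, $f^n$ has distortion at most $2$ on $f(B(2d))$, and $\Delta(A,n+1)\le2$. Our first step maps $A$ onto $A_1=f^{n+1}(A)$. With $Y=f^{n+1}(B(2d))$, we have
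$$|Y|\asymp d^2D_n,\qquad|A_1|\asymp|Y||A|/d.$$

Suppose that $D_n/|x_n|^{1/2}>\Gamma d^{-3/2}$. Then $dD_n\ge\min(\Gamma\sqrt L,cM/L)$, and so
$$\frac{\|A_1\|}{\|A\|}\ge c\min\Bigl(\frac{d^{3/2}D_n}{|x_n|^{1/2}},\ \sqrt{dD_n}\Bigr)\ge c\Gamma.$$
The cost is at most $C\Gamma^{-\gamma}$, and we stop.

Otherwise $x_n\in Q_k$ with $s=s_k\ge Ld$, and $|Y|\le C\Gamma s/\sqrt L$. So $Y$ is covered by the intervals $S_j$. If $Y$ contains none of them, apply $G_k$ to $A_1$ until $x_n$ leaves $Q_k$. By \eqref{SN} this step has bounded $\Delta$. By the definition of $e_n$, the cost is again at most $C\Gamma^{-\gamma}$.

If $Y$ contains some $S_j$, we map each $A_1\cap S_j$ into $S_0$ by $G_k^j$. At most two of these pieces are not a whole $S_j$. Since $|S_j|\le C|Y|$, such a piece of weight $w$ has a target with $\|A'\|\ge cw(s/d)^{1/2}\|A\|$. It costs at most $C(d/s)^{\gamma/2}$. By \eqref{SN}, the whole pieces cost at most
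$$C(s/|A_1|)^\sigma(|A|/d)^\gamma(d/s)^{\gamma/2}.$$
Lemma~\ref{sums}(d) gives $|A_1|\ge cs(|A|/d)(d/s)^C$. So for small $\sigma$ the total cost is at most $C(d/s)^{\gamma/4}\le CL^{-\gamma/4}$.

\subsection*{Case 2: $d<d_0$ and $Ld$ is not $M$-regular}
Now $A$ lies in a $\Lambda$-window, where $\Lambda$ depends on $L$ and $M$, and $k$ is as large as we like if $d_0$ is small. We use the coordinate $z$ and write $G=G_k$. By compactness, it suffices to treat $G$ close to a fixed polynomial $z^2+a$, with $a\in[-\Lambda,-2]\cup[1/4,\Lambda]$.

Call $\{|z|\ge\Lambda+2\}$ the \emph{escape region}. Applying $G$ to a thin interval there, and cutting the image into thin intervals, costs at most $C|z|^{-\gamma/2}$. Meanwhile $|z|$ is roughly squared. Repeating this finitely many times makes the cost arbitrarily small. So any pieces which we bring into a bounded part of the escape region, at bounded total cost, may be disregarded.

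If $a>1/4$, a bounded number of iterates achieves this for $A$. If $a=1/4$, a bounded number of iterates brings $A$ into $z\ge3/10$. We then cut along the $S_j$ and map the pieces outwards. By \eqref{SN}, the cost is bounded.

Let $a\le-2$. Denote the fixed points of $G$ by $\alpha<0<\beta$, and their other preimages by $\alpha'$ and $\beta'$. Since $[\beta',\beta]$ is not invariant, $G(0)<\beta'$. Put
$$\hat T=[\beta',\beta],\qquad T=[\alpha,\alpha'],\qquad Z=\{z\in T:G(z)<\beta'\}.$$
These form a trap whose bound $b_*$ depends only on $\Lambda$. Indeed, the images under $G$ of the first return domains to $T$ tile $(\beta',\alpha]$. They shrink towards $\beta'$ at the rate $1/G'(\beta)<1/3$, with lengths comparable to their distances from $\beta'$. Every inverse branch extends to $\hat T$ and maps it into a component of $\hat T\setminus Z$, so the Koebe principle gives the last property of a trap. Finally, $f(\hat T)$ lies in an entry interval of $W_k$ with entry time $\ell_k-1$. This gives the remaining properties, including those listed in Proposition~\ref{scheme}.

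The interval $T$ can be brought into the escape region at bounded cost. Apply the trap step. Then cut $Z$ into intervals $P$ of length comparable to their distance from $\{0\}\cup\partial Z$. If $P$ has weight $w$, then
$$cw^2|Z|^2\le|G(P)|\le C\dist(G(P),\beta')\le C|Z|^2.$$
So an iterate with bounded $\Delta$ maps $P$ onto an interval of length at least $cw^2$ in a bounded part of the escape region. The cost from $T$ is at most $C\sum w^{1-\sigma-2\gamma}\le C$.

We return to $A$. For the polynomial $z^2+a$ and each $z\ne0$, the quantities $|(G^j)'(z)|/|G^j(z)|^{1/2}$ are unbounded, counting a first visit to $0$ as $+\infty$. For $a<-2$ this follows from hyperbolicity, and for $a=-2$ from the conjugacy with the tent map. By compactness, there is $\eta>0$ such that, if $|A|<\eta$, a single step $G^j$ with bounded $j$ and $\Delta\le1$ has small enough cost.

Suppose that $|A|\ge\eta$. For the polynomial $z^2+a$ and a large $j$, consider the finite set $\bigcup_{i\le j}G^{-i}\{0,\beta',\beta\}$. Its complement is tiled, locally finitely, by intervals of two types. Those of the first type escape without meeting $0$. Those of the second type are diffeomorphic pull-backs of $T$ of order at least $j$, and are therefore short. Keep finitely many tiles, so that the square roots of the lengths of the remaining intervals in the window have a small sum. This finite configuration persists for nearby $G$.

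Intersect it with $A$. Leave in place the remaining intervals, and the at most two pull-backs of $T$ which are cut by $\partial A$. This costs as little as we like. The other pieces reach the escape region, directly or through $T$, at bounded cost.

\subsection*{Case 3: $d\ge d_0$}
For each $x_0\ne0$ the sequence $D_n/|x_n|^{1/2}$ is unbounded, with the same convention as above. This follows from Ma\~n\'e's theorem if the orbit stays away from $0$, and from Lemma~\ref{sums}(a) otherwise. By compactness, there is $\eta>0$ such that a single step with $\Delta\le1$ suffices when $|A|<\eta$.

We now choose $W=W_k$ and $U=U_k$, with $k$ so large that $U\subset B(d_0)$ and all entry intervals of $U$ are much shorter than $\eta$. Let $|A|\ge\eta$. At most two entry intervals of $U$ are cut by $\partial A$. We leave their parts in $A$ in place, at small cost. The other entry intervals of $U$ which meet $A$ are contained in $A$. The entry intervals $J$ of $W$ inside them, with their first entry maps, are the terminal steps. The pull-back of $U$ along such a $J$ is diffeomorphic, and it lies in the entry interval of $U$ containing $J$, as required.

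There are at most $2^n$ intervals $J$ with entry time $n$, and their total length decays exponentially. So $\sum_J|J|^{1-\sigma}<\infty$ after a last reduction of $\sigma$. This proves Proposition~\ref{scheme}.\qed

\section{The holomorphic motion}\label{motionapp}

We prove Proposition~\ref{motion} by a pull-back argument of the kind used in \cite{ALM}. We need three known results.
\begin{enumerate}
\item[(i)] A real-symmetric holomorphic motion extends, over a smaller disc, to a real-symmetric holomorphic motion of $\complex$. Its Beltrami coefficient is holomorphic in $t$ \cite{BR}.
\item[(ii)] A conjugacy between real analytic $S$-unimodal maps which are at most finitely renormalisable, with a recurrent critical point and only repelling cycles, is quasisymmetric \cite[Appendices B and C]{ALM}.
\item[(iii)] For a nonrenormalisable, dynamically natural complex box mapping, the puzzle pieces shrink to points. Its filled Julia set carries no invariant line field unless it is a Latt\`es box mapping, and real maps do not induce these \cite[Theorem 6.1, \S1 and \S13]{CDKS}.
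\end{enumerate}

Take $W=W_k$ with $k$ large. Let $\Sigma$ be the hyperbolic set of points of $I$ which never enter $W$. It moves holomorphically, and the motion equals $h_t$ for real $t$. Extend this motion by (i) to $H_t^0$. Let $v=f(0)$ and $y=f(\partial W)$, and let $E$ be the open disc with centre $v$ and with $y\in\partial E$. The component $\Omega_t$ of $f_t^{-1}(H_t^0(E))$ containing $0$ lies in $\{|z|<|W|\}$.

Let $J$ be an entry interval of $W$ which meets $f(I)$, with entry time $n\ge0$. The sum in Lemma~\ref{sums}(c) is small. By hyperbolicity of $\Sigma$, the corresponding sums of derivatives along the moving orbits of $\partial J$ converge uniformly. So they stay small for $t$ in a disc independent of $J$. By induction on the iterates, the inverse of $f^n:J\to W$ then continues to a univalent inverse branch $g_{J,t}$ of $f_t^n$ on $\{|z|<2|W|\}$, holomorphic in $t$. Put $\Omega_{J,t}=g_{J,t}(\Omega_t)$. The map
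$$\Phi_t=f_t^{n+1}:\Omega_{J,t}\to H_t^0(E)$$
is a double covering branched over $f_t(0)$.

By the Koebe theorem and quasisymmetry of $H_t^0$, the set $(H_t^0)^{-1}(\Omega_{J,t})$ lies within distance $C|J|$ of $J$, with $C$ independent of $k$. The pull-back of $U_k$ along $J$ misses $y$, so $|J|=o(\dist(J,y))$ as $k\to\infty$. Therefore $\overline{\Omega_{J,t}}$ lies in $H_t^0(E)$ if $J$ meets $f(W)$, and is disjoint from $H_t^0(\overline E)$ otherwise.

It follows that the closed discs $\overline{\Omega_{J,t}}$ are pairwise disjoint. Indeed, if two of them meet and have the same entry time, their inverse branches coincide. If the times are $n<n'$, applying $f_t^{n+1}$ contradicts the previous paragraph. In the same way, $\overline{\Omega_{J,t}}$ meets $H_t^0(\Sigma)$ only in $H_t^0(\partial J)$. So the motion of $\Sigma\cup\partial E$, together with its lifts by $\Phi_t$ to the curves $\partial\Omega_{J,0}$, is a holomorphic motion. Extend it by (i) to $H_t$.

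Let $\NN$ be the set of points whose $\Phi_0$-orbit never leaves $\bigcup_J\Omega_{J,0}$. Define a Beltrami coefficient $\nu_t$ as follows. Outside $\bigcup_J\Omega_{J,0}$ it is the coefficient of $H_t$. It is extended to the complement of $\NN$ by pulling back under $\Phi_0$, and it is $0$ on $\NN$. Then $t\mapsto\nu_t$ is holomorphic into the unit ball of $L^\infty$. The solutions of the Beltrami equations fixing $-1$, $0$, $\infty$ form a holomorphic motion. It remains to show that, for real $t$, the solution equals $h_t$ on $f(I)$.

The discs $\Omega_{J,0}\subset E$ have small hyperbolic diameter in $E$, and lie close to the real diameter. So each is at bounded hyperbolic distance from a disc of definite size in $E\setminus\bigcup_J\Omega_{J,0}$. Suppose that the orbit of $z\in\NN$ pulls $E$ back with bounded degree. Then the pull-backs shrink to $z$, and they contain a definite proportion of points outside $\NN$. By the Lebesgue density theorem, such $z$ form a null set.

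Assume that $0$ is recurrent. The return map to $\Omega_0$ induced by $\Phi_0$ is a complex box mapping with one critical point. It is nonrenormalisable because $W$ is small. Its domains are compactly contained in $\Omega_0$ with moduli bounded below, and the orbits avoiding a critical puzzle piece form a null set by the previous paragraph. So it is dynamically natural. By (iii), $\NN$ has empty interior and carries no invariant line field.

Fix a small real $t$. By (ii), $\phi=H_t^{-1}\circ h_t$ is quasisymmetric on $f(W)$. It fixes $\Sigma\cap f(W)$, so $\phi(x)-y\asymp x-y$. Extend $\phi$ to a quasisymmetric homeomorphism of the real diameter of $E$ which is the identity near the other end, and extend it by the identity on $\partial E$. The result is quasisymmetric on the boundary of each half-disc, so it extends quasiconformally to $E$. Composing with $H_t$, we get a quasiconformal map $\Psi_0$ which equals $H_t$ outside $E$ and equals $h_t$ on $f(W)$.

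Define $\Psi_{j+1}$ to be $H_t$ outside $\bigcup_J\Omega_{J,0}$. On each $\Omega_{J,0}$, let it be the lift of $\Psi_j|E$ which agrees with $H_t$ on the boundary. The lift exists because $\Psi_j(v)=f_t(0)$. By the gluing lemma, the $\Psi_j$ are uniformly quasiconformal. They equal $h_t$ on $f(I)$ for $j\ge1$. They stabilise at each point of the dense set $\complex\setminus\NN$, so they converge to a quasiconformal conjugacy $\Psi$ from $\Phi_0$ to $\Phi_t$. The Beltrami coefficient of $\Psi$ is $\nu_t$ off $\NN$. On $\NN$ it is invariant, hence zero. So $\Psi$ is the normalised solution, and it equals $h_t$ on $f(I)$.

If $0$ is not recurrent, then $v\in\Sigma$ and we start from $\Psi_0=H_t$. All pull-backs have bounded degree, so $\NN$ is a null set. The limit $\Psi$ equals $h_t$ on the iterated preimages of $\Sigma$ in $f(I)$, which are dense. This proves Proposition~\ref{motion}.\qed

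\end{document}
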